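\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\lind}{\mathcal{L}}
\newcommand{\form}{\mathcal{E}}
\newcommand{\dom}{\mathcal{F}}
\newcommand{\test}{\mathcal{T}}
\newcommand{\fl}{\mathcal{R}}
\newcommand{\aver}[1]{\langle #1\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\nb}{\bar n}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Aging of Dephased Bosons beyond the Double Well:\\ Exact Scaling Function and Non-universal Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The density correlations of interacting bosons age under phase noise. This was found in a double well, numerically and by adiabatic elimination, as a decay $\propto\sqrt{t_1/t_2}$ with an undetermined amplitude. We prove aging from the full master equation at large filling, on every finite connected lattice and for all positive values of the hopping, the interaction and the noise strength. For the double well we obtain the whole scaling function in closed form. The exponent $1/2$ is not universal. For three wells the exponent is given by a Sturm-Liouville eigenvalue. It lies between $1/4$ and $3/8$ in an open chain, lies between $0.60$ and $0.63$ in a ring, and varies continuously with the ratio of the hopping amplitudes.
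\end{abstract}

\maketitle

\paragraph{Introduction.}
A system ages when the time it needs to forget a fluctuation grows with the time elapsed since its preparation. Its normalized two-time correlations then become functions of $z=t_2/t_1$. These scaling functions, and the exponent $\lambda$ of their tail $z^{-\lambda}$, serve to classify slow dynamics~\cite{Henkel}.

The Bose-Hubbard model with dephasing provides a quantum example. Poletti {\it et al.}\ showed by adiabatic elimination that the population imbalance of a double well spreads like $t^{1/4}$~\cite{Poletti12}, and extended the analysis to lattices with a factorized density matrix~\cite{Poletti13}. The accompanying algebraic loss of coherence has been observed~\cite{Bouganne,Vatre}. Sciolla, Poletti and Kollath~\cite{Sciolla} found that the density correlations of the double well age with $\lambda=1/2$. Their derivation assumes the adiabatically eliminated dynamics and selects one separable solution, so it gives the tail up to an unknown constant. Their numerical data show scaling even where the elimination is not expected to work. Aging was later reported for the dephased XXZ chain, where it comes from diffusion in real space~\cite{Wolff}. For the bosonic problem we know of no proof of aging, and of no aging exponent for more than two sites.

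Here we derive the aging limit on an arbitrary finite lattice, assuming neither adiabatic elimination nor factorization. We solve it completely for two sites. We then determine the exponents for three sites, and find that they depend on the geometry and can be tuned continuously. The proofs of the general statements are in the Supplementary Material.

\paragraph{Two-time correlations at large filling.}
We consider $M\nb$ bosons, with $\nb$ an integer, on a connected graph with $M\ge2$ sites and bonds $e=(i,j)$. With $\hbar=1$,
\begin{align}
\partial_t\rho&=\lind\rho=-\ii[H,\rho]-\frac\gamma2\sum_i[n_i,[n_i,\rho]],\label{eq:lind}\\
H&=-J\sum_e\sqrt{w_e}\,(b_i^\dagger b_j+b_j^\dagger b_i)+\frac U2\sum_in_i(n_i-1).
\end{align}
The graph and the parameters $J,U,\gamma,w_e>0$ are arbitrary and stay fixed as $\nb\to\infty$. Two-time correlations are $\aver{A(t_2)B(t_1)}=\tr[Ae^{\lind(t_2-t_1)}(B\rho(t_1))]$, and the subscript $c$ denotes their connected part.

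The initial number fluctuations are assumed to be at most of the order of shot noise,
\begin{equation}
\tr\big[\rho(0)\,|n_i-\nb|^k\big]\le C_k\,\nb^{k/2}\qquad\text{for all $i$ and $k\ge1$}.\label{eq:init}
\end{equation}
This includes the balanced Fock state, the uniform condensate and the ground state of $H$. We call a time $t=t(\nb)$ {\it admissible} if
\begin{equation}
\gamma t\ge\nb^{\eta}\ \text{ for some }\eta>0,\qquad \gamma t/\nb^2\to0.\label{eq:window}
\end{equation}
Up to an arbitrarily small power of $\nb$, this is the whole aging window proposed in Ref.~\cite{Sciolla}.

Occupations are measured in units of
\begin{equation}
\ell(t)=\big(2\gamma J^2\nb^2t/U^2\big)^{1/4}.
\end{equation}
The vector with components $y_i=(n_i-\nb)/\ell$ lies in the space $V=\{\sum_iy_i=0\}$ of dimension $d=M-1$, with measure $dy=dy_1\cdots dy_d$. For a bond $e=(i,j)$ we set $s_e=y_i-y_j$ and $\partial_e=\partial_{y_i}-\partial_{y_j}$, and define
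\begin{equation}
L=\sum_ew_e\,\partial_e\frac1{s_e^2}\partial_e,\qquad
\form(f,g)=\sum_ew_e\int_V\frac{\partial_ef\,\partial_eg}{s_e^2}\,dy.\label{eq:L}
\end{equation}
Formally, $L$ is the continuum version of the rates of Refs.~\cite{Poletti12,Poletti13}. It is singular on the resonances $s_e=0$. We define it as the self-adjoint operator for which $-L$ has the closed form $\form$, with domain
\[
\dom=\{f\in L^2(V):\ \partial_ef\in s_eL^2(V)\text{ for all }e\}.
\]
Derivatives are distributions on all of $V$, so functions in $\dom$ cannot jump across a resonance. Since $L$ is homogeneous of degree $-4$, evolution followed by rescaling,
\begin{equation}
(T_zf)(y)=z^{d/4}\big(e^{(z-1)L}f\big)(z^{1/4}y),\qquad z\ge1,
\end{equation}
obeys $T_zT_{z'}=T_{zz'}$. We prove the following three statements.

{\it (A) Aging.} Exactly one probability density $P$, square integrable against all polynomial weights, satisfies $T_zP=P$ for all $z$. For every initial state obeying Eq.~\eqref{eq:init}, every admissible $t_1$ and every fixed $z\ge1$,
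\begin{equation}
\lim_{\nb\to\infty}\frac{\aver{n_i(zt_1)\,n_j(t_1)}_c}{\ell(t_1)^2}
=F_{ij}(z)\equiv z^{1/4}\int y_i\,T_z(y_jP)\,dy.\label{eq:aging}
\end{equation}
The function $F_{ij}$ depends only on the weighted graph.

{\it (B) Power laws.} For any $a>0$, $F_{ij}(z)$ is a finite sum of terms proportional to $z^{-\lambda}(\ln z)^k$, up to $O(z^{-a})$. Moreover, $z^{-1/4}F_{ij}(z)$, which is proportional to the correlation coefficient of the two occupations, is $O(z^{-\delta})$ for some $\delta>0$.

Call a nonzero linear function $\varphi=\sum_i\varphi_iy_i$ on $V$ a {\it mirror mode} if the orthogonal reflection in $\{\varphi=0\}$ preserves $\form$. An example is $y_i-y_j$, when $i$ and $j$ are coupled identically to every other site. A mirror mode has a single leading power,
\begin{equation}
\sum_{ij}\varphi_i\varphi_jF_{ij}(z)=A\,z^{-\lambda}\,[1+O(z^{-\delta})],\qquad A>0.\label{eq:mirror}
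\end{equation}
Suppose that $h$ is continuous, locally in $\dom$, odd under the reflection, positive for $\varphi>0$ and homogeneous of degree $\kappa>0$. If $\form(\phi,h)=0$ for all compactly supported $\phi\in\dom$, then
\begin{equation}
\lambda=(\kappa-1)/4.\label{eq:kappa}
\end{equation}

{\it (C) Fast relaxation.} For admissible $t_1$, large $\nb$ and all $t_2\ge t_1$,
\begin{equation}
|\aver{b_i^\dagger(t_2)b_j(t_1)}|\le C\nb\,\exp\Big[-\frac\gamma2\Big(1-\frac C{\sqrt{\gamma t_1}}\Big)(t_2-t_1)\Big],\label{eq:fast}
\end{equation}
with $C$ independent of $\nb$. The coexistence of slow and fast correlations found in Ref.~\cite{Sciolla} thus holds on every finite lattice.

The hopping term has norm of order $J\nb\gg\gamma$, so it is not a weak perturbation of the dissipator. The small parameter of the proof is instead the ratio of the hopping energy to the energy already absorbed from the noise,
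\begin{equation}
\epsilon=\frac{J\nb}{U\ell^2}=\frac1{\sqrt{2\gamma t}}.
\end{equation}
It becomes small with time whatever the couplings. This accounts for the robustness of the scaling noted in Ref.~\cite{Sciolla}.

\paragraph{Two-site Bose-Hubbard model.}
For the double well, with $w_e=1$, Eq.~\eqref{eq:aging} gives at every fixed ratio $t_2/t_1\ge1$
\begin{equation}
\frac{\aver{n_1(t_2)n_1(t_1)}_c}{\aver{n_1(t_1)^2}_c}\longrightarrow
\frac{\Gamma(1/4)^2}{12\,\Gamma(3/4)^2}\,\sqrt{\frac{t_1}{t_2}}\;
{}_2F_1\Big(\frac12,\frac12;\frac74;\frac{t_1}{t_2}\Big).\label{eq:dimer}
\end{equation}
The amplitude of the square-root law is therefore $0.729\ldots$. Close to equal times, the connection formula for ${}_2F_1$ gives a cusp, $1-c_0(z-1)^{3/4}+O(z-1)$ with $c_0=\Gamma(1/4)^3/[12\pi\Gamma(3/4)]$.

To derive Eq.~\eqref{eq:dimer}, put $y=y_1$ and $u=y^4/4$. Then $L=\partial_y(4y^2)^{-1}\partial_y$, and $P=\sqrt2\,e^{-u}/\Gamma(1/4)$ is the profile of Ref.~\cite{Poletti12}. In the variable $y|y|$ this is diffusion in a logarithmic potential. The aging of that variable was computed by an eigenfunction expansion in Ref.~\cite{Dechant}, and we use a related expansion for $y$.

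The generator $L+\frac14\partial_yy$ of $T_z$ maps $gP$ to $[ug_{uu}+(\frac14-u)g_u]P$. Its odd eigenfunctions are built from Laguerre polynomials,
\[
g_k=\mathrm{sgn}(y)\,u^{3/4}L_k^{(3/4)}(u),\qquad T_z(g_kP)=z^{-k-3/4}g_kP.
\]
Each $g_k$ is $y^3$ times a polynomial in $y^4$, so $g_kP$ lies in the domain of $L$. The $g_k$ form an orthogonal basis of the odd part of $L^2(P\,dy)$. Using $\int_0^\infty u^{a-1}e^{-u}L_k^{(b)}du=\Gamma(a)(b+1-a)_k/k!$ and the Laguerre normalization, we find
\[
\int y\,g_kP\,dy=\frac{(1/2)_k}{2\sqrt2\,k!},\qquad \int g_k^2P\,dy=\frac{\Gamma(k+7/4)}{k!\,\Gamma(1/4)}.
\]
Expanding $y$ in this basis yields
\[
F_{11}(z)=\frac{\Gamma(1/4)}{8\sqrt z}\sum_{k\ge0}\frac{[(1/2)_k]^2}{k!\,\Gamma(k+7/4)}\,z^{-k}.
\]
Gauss's summation gives $F_{11}(1)=2\Gamma(3/4)/\Gamma(1/4)$, which is the variance of $P$ as it should be. Dividing by it proves Eq.~\eqref{eq:dimer}. The exponent agrees with Eq.~\eqref{eq:kappa} for $h=y^3$.

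\paragraph{Three-site Bose-Hubbard model.}
We now take $w_{12}=w_{23}=1$ and $w_{13}=w$. The ring is $w=1$, and the open chain, where the bond $(1,3)$ is absent, is $w=0$. Both $y_1-y_3$ and $y_2$ are mirror modes, the second through $y\mapsto-(y_3,y_2,y_1)$. They are uncorrelated by symmetry, so they determine all the $F_{ij}$.

In polar coordinates with $y_1-y_3\propto r\cos\theta$ and $y_2\propto r\sin\theta$, the bond $(1,3)$ has direction $\theta_e=0$ and the other two have $\theta_e=\pm\pi/3$. Define
\begin{equation}
\Sigma_k=\sum_ew_e\tan^k(\theta-\theta_e),\quad \psi'=\frac{\Sigma_1}{\Sigma_2},\quad
\sigma=e^{2\psi}\Sigma_2,\quad m=e^{2\psi}\Big(\Sigma_0-\frac{\Sigma_1^2}{\Sigma_2}\Big).
\end{equation}
The functions $\psi$, $1/\sigma\ge0$ and $m>0$ are smooth, and even about $0$ and $\pi/2$. The aging exponent is exactly
\begin{equation}
\lambda=\frac14\sqrt{1+\Lambda},\qquad
\Lambda=\min_g\frac{\int_0^{\pi/2}\sigma g'^2\,d\theta}{\int_0^{\pi/2}m\,g^2\,d\theta}>0,\label{eq:trimer}
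\end{equation}
with the condition $g(0)=0$ for the mode $y_2$, and $g(\pi/2)=0$ for the mode $y_1-y_3$.

To see this, note that $\partial_ef/s_e=r^{-2}[r\partial_r-\tan(\theta-\theta_e)\partial_\theta]f$. The coordinate $\xi=\ln r+\psi(\theta)$ removes the mixed derivatives:
\[
\form(f,f)\propto\int e^{-2\xi}\big[\sigma(\partial_\theta f)^2+m(\partial_\xi f)^2\big]\,d\xi\,d\theta.
\]
The minimizer in Eq.~\eqref{eq:trimer} is positive inside the interval and solves $(\sigma g')'+\Lambda mg=0$. It extends by parity to the circle, with $g$ and $\sigma g'$ continuous. Hence $h=e^{\kappa\xi}g(\theta)$ solves $Lh=0$ away from the origin if $\kappa(\kappa-2)=\Lambda$. The root $\kappa=1+\sqrt{1+\Lambda}$ exceeds $2$, so $h$ is locally in $\dom$.

The origin imposes no further condition. Smooth test functions that are constant near it are dense (see the Supplementary Material). Their odd part vanishes near the origin, and their even part does not couple to $h$. Equation~\eqref{eq:kappa} now gives Eq.~\eqref{eq:trimer}.

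Elementary bounds on $\Lambda$, given in the Supplementary Material, have three consequences.

{\it (i) Ring.} The on-site correlations decay faster than in the double well, with
\begin{equation}
0.60<\lambda<0.63.\label{eq:ring}
\end{equation}

{\it (ii) Open chain.} The imbalance $n_1-n_3$ decorrelates more slowly than in the double well, with
\begin{equation}
1/4<\lambda<3/8.\label{eq:chain}
\end{equation}
The same bounds hold for the occupation of an end site, whose exponent is the smaller of those of the two modes.

{\it (iii) Tunable exponent.} The exponent of site $2$ is continuous in $w>0$ and tends to $1/4$ as $w\to\infty$. It therefore takes every value in $(1/4,\,0.60]$ as a single hopping amplitude is increased from its value in the ring.

\paragraph{Conclusion.}
At large filling, aging of the density correlations is an exact property of the dephased Bose-Hubbard model on any finite connected lattice. The $t^{1/4}$ growth of the number fluctuations is common to all lattices. The scaling function is independent of $J$, $U$, $\gamma$ and the initial state. The aging exponent, however, depends on the geometry and on ratios of hopping amplitudes, which a triple well could test.

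Our results concern $\nb\to\infty$ at fixed $M$ and give no rate of convergence. The values of the exponents for $M\ge4$, and the thermodynamic limit, remain open.

\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{\arabic{equation}S}

\section*{Supplementary Material}

We first show that operators which are already spread over the scale $\ell$ evolve according to $L$. We then analyze $T_z$, and show that the initial states~\eqref{eq:init} do spread in this way. The last two sections prove (C) and the three-site bounds.

Fix an admissible time $t_*$ and set $\ell=\ell(t_*)$, $\tau=t/t_*$, $\epsilon=(2\gamma t_*)^{-1/2}$ and $\mu=\gamma/(U\ell)$. By Eq.~\eqref{eq:window}, $\sqrt{\nb}\ll\ell\ll\nb$ and $\epsilon,\mu\to0$. We can also fix an integer $r$ such that $\epsilon^{r-1}/\mu\to0$.

Positive constants $c,C$ are independent of $\nb$. The function $\chi$ is smooth, equal to $1$ on $[0,1]$ and equal to $0$ on $[2,\infty)$. The vector $\alpha_e$ of an oriented bond $e=(i,j)$ has entries $+1$ at $i$ and $-1$ at $j$, so that $s_e=\alpha_e\cdot y$ and $\partial_e=\alpha_e\cdot\nabla$. Sums over $f$ run over both orientations of each bond.

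\section*{WEIGHTED BOUND ON THE QUANTUM EVOLUTION}

Up to a constant, $H=U\ell^2K$ with
\[
K=K_0+\epsilon W,\qquad K_0=1+|y|^2/2,\qquad W=-\sum_fS_{\alpha_f}a_f(y).
\]
Here $S_k|n\rangle=|n+k\rangle$, and $a_f=\sqrt{w_f(n_i+1)n_j}/\nb$ for $f=(i,j)$. The $a_f$ are bounded because $n_i\le M\nb$. On bounded sets of $y$ they converge to $\sqrt{w_f}$ together with all derivatives.

For an operator $X$ and an integer $q\ge0$, define
\[
\|X\|_q^2=\ell^d\,\tr(X^\dagger K_0^{2q}X),\qquad X_k(y)=\ell^d\langle n+k|X|n\rangle.
\]
We identify lattice functions with step functions on $V$, so that $\|X\|_0^2=\sum_k\|X_k\|_{L^2}^2$. We write $X^{\rm off}$ for the off-diagonal part of $X$. For functions, $L^2_q$ is the space with norm $\|g\|_q=\|K_0^qg\|_{L^2}$.

We adapt Davies's method~\cite{Davies}, with the Hamiltonian as the weight. The ratio of the values of $K_0$ at neighboring configurations is bounded. Thus $K_0^aWK_0^{-a}$ and $K_0^a[n_i,W]K_0^{-a}$ are bounded for each integer $a$. Products and inverses of $K_0^aKK_0^{-a-1}=1+O(\epsilon)$ then give, for fixed integers $a,b$,
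\begin{equation}
K_0^aK^bK_0^{-a-b}=1+O(\epsilon).\label{s:equiv}
\end{equation}
This also verifies Eq.~\eqref{eq:init} for the ground state. Indeed, if $\ell$ is a large fixed multiple of $\sqrt{\nb}$, then $\epsilon=J\nb/(U\ell^2)$ is small and the lowest eigenvalue of $K$ is bounded.

Let $X$ evolve under $\lind$. With the Hilbert-Schmidt norm, set $\mathcal N=\ell^d\|K^qX\|_{\rm HS}^2$ and $\mathcal A^2=\ell^d\sum_i\|K^q[n_i,X]\|_{\rm HS}^2$. The unitary part conserves $\mathcal N$, and the dissipator gives
\[
\frac{d\mathcal N}{dt}=-\gamma\mathcal A^2-\gamma\ell^d\sum_i\mathrm{Re}\,\big\langle K^{-q}[n_i,K^{2q}]X,\;K^q[n_i,X]\big\rangle_{\rm HS}.
\]
We have $K^{-q}[n_i,K^{2q}]=\epsilon\sum_{j=0}^{2q-1}K^{j-q}[n_i,W]K^{2q-1-j}$. By Eq.~\eqref{s:equiv},
\begin{equation}
d\mathcal N/dt\le-\gamma\big(\mathcal A^2-C\epsilon\,\mathcal A\,\|X\|_{q-1}\big).\label{s:diff}
\end{equation}
Furthermore, $\mathcal N=[1+O(\epsilon)]\|X\|_q^2$ and $\mathcal A^2\ge\|X^{\rm off}\|_q^2$ for small $\epsilon$. Since $\gamma t_*=1/(2\epsilon^2)$, Young's inequality gives
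\begin{equation}
\|X(\tau)\|_q^2+\frac c{\epsilon^2}\int_0^\tau\|X^{\rm off}\|_q^2\,d\tau'\le(1+C\epsilon)\|X(0)\|_q^2+C\int_0^\tau\|X\|_{q-1}^2\,d\tau'.\label{s:energy}
\end{equation}
The last term is absent for $q=0$. By Gronwall's lemma, the left side is at most $Ce^{C\tau}\|X(0)\|_q^2$.

\section*{ALMOST CONSERVED OBSERVABLES}

Call a nonzero sum of at most $r$ bond vectors a {\it resonance vector}. Let $\test_r$ be the space of $\phi\in C_c^\infty(V)$ such that, for each resonance vector $k$, the derivative $k\cdot\nabla\phi$ vanishes near the hyperplane $k\cdot y=0$. The use of such functions with a cut-off normal form follows Refs.~\cite{DRH,Bols}.

Fix $\phi\in\test_r$, and choose $\delta$ so that $k\cdot\nabla\phi=0$ for $|k\cdot y|\le3\delta$. Everything in this section takes place in a fixed ball around the support of $\phi$, far from the boundary $n_i=0$.

An operator $\sum_kS_k\beta_k(y)$ is {\it regular of range $j$} if each $k$ is a sum of at most $j$ bond vectors and each derivative of $\beta_k$, including $\beta_k$ itself, is locally bounded uniformly in $\nb$. Put $\{A,B\}=\ell[A,B]$. The identity
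\[
[S_k\beta,S_{k'}\beta']=S_{k+k'}\big[\beta(y+k'/\ell)\beta'(y)-\beta'(y+k/\ell)\beta(y)\big]
\]
shows that this bracket preserves regularity and adds ranges. In particular,
\[
\{K_0,S_k\beta\}=S_k\,\omega_k\beta,\qquad \omega_k=k\cdot y+|k|^2/(2\ell).
\]
Every regular operator can therefore be written as $\{K_0,G\}+Z$. The regular operators $G$ and $Z$ have coefficients $[1-\chi(|\omega_k|/\delta)]\beta_k/\omega_k$ and $\chi(|\omega_k|/\delta)\beta_k$, respectively. If the range is at most $r$ and $\ell$ is large, then $[Z,\phi]=0$. The reason is that $\phi(y+k/\ell)=\phi(y)$ wherever $|\omega_k|\le2\delta$.

Treat $\epsilon$ as a formal parameter. For $j=1,\dots,r$ in turn, write the term of order $\epsilon^j$ in the current Hamiltonian as $\{K_0,G_j\}+Z_j$, and apply $\exp(\epsilon^j\{G_j,\cdot\})$. This term has range $j$. The step replaces it by $Z_j$ and leaves lower orders unchanged.

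The composite map $\mathcal U$ preserves brackets, and $\mathcal UK=K_0+\sum_{j\le r}\epsilon^jZ_j+O(\epsilon^{r+1})$. Hence $\mathcal U^{-1}\phi$ commutes with $K$ through order $r$. Its truncation $\Phi=\phi+\sum_{j=1}^r\epsilon^j\Phi_j$ satisfies exactly
\begin{equation}
\{K,\Phi\}=\epsilon^{r+1}\{W,\Phi_r\},\qquad
\Phi_1=-\{G_1,\phi\}=-\sum_fS_{\alpha_f}\frac{a_f\nabla_f\phi}{\omega_{\alpha_f}},\label{s:Phi}
\end{equation}
where $\nabla_fg(y)=\ell[g(y+\alpha_f/\ell)-g(y)]$.

The operators $\Phi_j$ and $\{W,\Phi_r\}$ are regular and supported within $O(1/\ell)$ of the support of $\phi$. For any such operator $A$, the Cauchy-Schwarz inequality gives $|\tr AX|\le C\|X\|_0$.

\section*{DENSITY OF THE TEST FUNCTIONS}

We show that $\test_r$ is dense in $\dom$ for the norm $[\|g\|_{L^2}^2+\form(g,g)]^{1/2}$. In this section, constants do not depend on $\delta$.

{\it A flattening operator.} Take a finite set of hyperplanes through the origin, and call their intersections {\it flats}. Let $\pi_E$ be the orthogonal projection on a flat $E$. There is $A\ge1$ such that $\dist(y,E\cap E')\le A[\dist(y,E)+\dist(y,E')]$ for all flats $E,E'$. Put $\delta_j=\delta(3A)^{-j}$, and let $N_E$ be the tube $\dist(y,E)\le\delta_{\dim E}$. Define
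\[
\fl_ju=u+\sum_{\dim E=j}\chi\big(\dist(y,E)/\delta_j\big)\,(u\circ\pi_E-u),\qquad \fl=\fl_{d-1}\cdots\fl_0.
\]
Suppose that $u=u\circ\pi_E$ on $N_E$ whenever $\dim E<j$. We claim that $\fl_ju$ has this property whenever $\dim E\le j$.

Let $y\in N_{E'}$ with $\dim E'\le j$. Let $E\ne E'$ be a flat of dimension $j$ whose cutoff is nonzero at $y$, and put $E''=E\cap E'$. Either $E''=E'$, or $\dim E''<\dim E'$ and $\dist(y,E'')\le3A\delta_{\dim E'}$. In both cases $\dim E''<j$, and both $y$ and $\pi_Ey$ lie in $N_{E''}$. Hence $u(\pi_Ey)=u(\pi_{E''}y)=u(y)$, and the term of $E$ vanishes at $y$. On $N_{E'}$ we thus have $\fl_ju=u$ if $\dim E'<j$, and $\fl_ju=u\circ\pi_{E'}$ if $\dim E'=j$. This proves the claim.

For smooth $u$, it follows that $\fl u$ is smooth and has zero normal derivative within $c\delta$ of each hyperplane. Expanding the product gives a finite sum over products $\pi$ of projections,
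\begin{equation}
\fl u=u+\sum_\pi\beta_\pi\,(u\circ\pi-u),\qquad |\beta_\pi|\le C,\quad|\nabla\beta_\pi|\le C/\delta.\label{s:R}
\end{equation}
On the support of $\beta_\pi$, the point $y$ is within $C\delta$ of each flat occurring in $\pi$, and $|\pi y-y|\le C\delta$.

A linear subspace has the same weak and strong closure. It therefore suffices to find approximants that converge in $L^2$ and have bounded $\form$.

{\it Bond resonances.} The cutoff $\chi_R=\chi(|y|/R)$ obeys $|\partial_e\chi_R/s_e|\le C/R^2$, so we may assume that $g\in\dom$ has compact support. Let $u$ be its mollification on the scale $\delta$, and build $\fl$ from the hyperplanes $s_e=0$. For a sufficiently large constant $C'$, set
\[
I(y)^2=\delta^{-d}\int_{|y'-y|\le C'\delta}\sum_e|\partial_eg/s_e|^2\,dy'.
\]
Within $C\delta$ of $y$ we have $|\partial_eu|\le C(\delta+|s_e(y)|)I(y)$.

For $y$ in the support of $\beta_\pi$, the range of $\pi-1$ lies in the span of the bond vectors $\alpha_f$ with $|s_f(y)|\le C\delta$. Derivatives of $u$ along this span are $O(\delta I)$ near $y$. Therefore $|u(\pi y)-u(y)|\le C\delta^2I$ and $|\partial_e(u\circ\pi)|\le C(\delta+|s_e|)I$.

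Equation~\eqref{s:R} now gives $|\partial_e\fl u|\le C(\delta+|s_e|)I$. The left side vanishes for $|s_e|\le c\delta$, so $\form(\fl u,\fl u)\le C\int I^2\le C\form(g,g)$. Also $\|\fl u-u\|_{L^2}=O(\delta^2)$. Hence $\test_1$ is dense.

{\it Higher resonances.} Now fix $u\in\test_1$ and build $\fl$ from all resonance hyperplanes. Then $\fl u\in\test_r$. By Eq.~\eqref{s:R}, $\fl u\to u$ uniformly and $\nabla\fl u$ stays bounded as $\delta\to0$.

Fix a bond $e$. Since $u$ is already constant along $\alpha_e$ near $s_e=0$, the difference $\fl u-u$ is supported within $C\delta$ of the {\it other} hyperplanes. Its support meets each slice $s_e=\text{const}$ in measure at most $C\delta$. Moreover, $\partial_e(\fl u-u)=0$ for $|s_e|\le c\delta$. Thus
\[
\int\frac{|\partial_e(\fl u-u)|^2}{s_e^2}\,dy\le C\delta\int_{c\delta}^\infty\frac{ds}{s^2}\le C.
\]
This proves the density of $\test_r$. A compactly supported function is approximated with supports in a fixed ball. Since the bond vectors span $V$, all functions in $\test_r$ are constant near the origin.

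\section*{CONVERGENCE TO THE EFFECTIVE EVOLUTION}

Let $q\ge1$. Suppose that $\|X(0)\|_q\le C$ and that the diagonal $X_0(0)$ converges weakly in $L^2$ to $g$. We prove that, for every $\tau>0$,
\begin{align}
&X_0(\tau)\to e^{\tau L}g\quad\text{weakly in }L^2,\label{s:weak}\\
&\|X(\tau)\|_{q-1}\to0\quad\text{if }g=0.\label{s:strong}
\end{align}

In matrix elements, Eq.~\eqref{eq:lind} reads exactly
\[
2\epsilon^2\mu\,\partial_\tau X_k=-\big(\ii\omega_k+\mu|k|^2/2\big)X_k-\ii\epsilon\sum_f(a_f\nabla_f+c_{f,k})X_{k-\alpha_f}.
\]
Here $c_{f,k}=\ell[a_f(y)-a_f(y+(k-\alpha_f)/\ell)]$ is locally bounded for fixed $k$, and vanishes for $k=\alpha_f$. Write $p=X_0$ and $v_k=X_k/\epsilon$ for $k\ne0$. By Eq.~\eqref{s:energy}, these functions are bounded in $L^2((0,\tau_0)\times V)$ for any $\tau_0$. The equations for $k=0$ and $k=\alpha_e$ are
\begin{align}
2\mu\,\partial_\tau p&=-\ii\sum_f(a_f\nabla_f+c_{f,0})\,v_{-\alpha_f},\label{s:k0}\\
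a_e\nabla_ep+(\omega_{\alpha_e}-\ii\mu)v_{\alpha_e}&=2\ii\epsilon^2\mu\,\partial_\tau v_{\alpha_e}-\epsilon\sum_{f\ne e}(a_f\nabla_f+c_{f,\alpha_e})\,v_{\alpha_e-\alpha_f}.\label{s:k1}
\end{align}

{\it Weak convergence.} Take weak limits $\bar p$ and $\bar v_{\alpha_e}$ along a subsequence. Equation~\eqref{s:k1} gives $\sqrt{w_e}\,\partial_e\bar p=-s_e\bar v_{\alpha_e}$ as distributions, across the resonances as well. Thus $\bar p\in L^2(0,\tau_0;\dom)$.

Let $\phi\in\test_r$. In the time $\tau$, the dissipator multiplies $S_k\beta$ by $-|k|^2/(4\epsilon^2)$, and $t_*[H,\Phi]=\{K,\Phi\}/(2\epsilon^2\mu)$. Equation~\eqref{s:Phi} therefore gives
\[
\frac d{d\tau}\tr\,\Phi X=-\frac1{2\epsilon}\tr\,\Phi_1X+O(\|X^{\rm off}\|_0)+O(\epsilon^{r-1}/\mu).
\]
Both errors vanish after integration in time. The first term converges weakly in $\tau$ to
\[
\frac12\sum_f\sqrt{w_f}\int\frac{\partial_f\phi}{s_f}\,\bar v_{-\alpha_f}\,dy=-\form(\phi,\bar p).
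\]
Since $\tr\,\Phi X=\tr\,\phi X+O(\epsilon)$, we obtain for each $\tau$
\[
\lim\tr\,\phi X(\tau)=\int\phi g\,dy-\int_0^\tau\form(\phi,\bar p)\,d\tau'.
\]
By the density of $\test_r$, $\bar p$ is a weak solution of $\partial_\tau\bar p=L\bar p$ in $L^2(0,\tau_0;\dom)$ with initial value $g$. Such a solution is unique, by the energy identity for the difference of two solutions. As $\test_r$ is also dense in $L^2$, Eq.~\eqref{s:weak} follows.

{\it Strong convergence.} Let $g=0$. We combine the two moment equations in the spirit of hypocoercivity~\cite{DMS}. Let $u$ be the product of $p$ with a smooth cutoff, compactly supported in $(0,\tau_0)\times V$. By the discrete Leibniz rule, Eqs.~\eqref{s:k0} and \eqref{s:k1} take the form
\[
\mu\partial_\tau u=B+\sum_f\nabla_fB,\qquad \nabla_eu=B+\epsilon\sum_f\nabla_fB+\epsilon^2\mu\,\partial_\tau B,
\]
where each $B$ stands for some function bounded in $L^2$.

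Take the Fourier transform, with frequency $\Omega$ and wave vector $\xi$ in the Brillouin zone. Put $\zeta^2=\sum_e\ell^2|e^{\ii\xi\cdot\alpha_e/\ell}-1|^2$. Connectedness gives $\zeta\ge c|\xi|$. For some $b\ge0$ bounded in $L^2$,
\[
\mu|\Omega||\hat u|\le(1+\zeta)b,\qquad \zeta|\hat u|\le(1+\epsilon\zeta+\epsilon^2\mu|\Omega|)b.
\]
Multiplying the second inequality by $|\hat u|$ and using the first, we find
\[
\zeta|\hat u|^2\le(1+\epsilon\zeta)b|\hat u|+\epsilon^2(1+\zeta)b^2.
\]
So the region $\zeta>R\ge1$ contributes at most $C(1/R+\epsilon)$ to $\|u\|_{L^2}^2$. The contribution of $\zeta\le R$ tends to zero, by Eq.~\eqref{s:weak} and dominated convergence in $(\tau,\xi)$. Hence $u\to0$ in $L^2$.

The bound~\eqref{s:energy} controls large $|y|$, the ends of the time interval and $X^{\rm off}$. Therefore $\int_0^{\tau_0}\|X\|_{q-1}^2d\tau\to0$. The same bound with $q-1$ gives $\|X(\tau_0)\|_{q-1}\le C\|X(\tau)\|_{q-1}$ for $\tau\le\tau_0$. Averaging over $\tau$ proves Eq.~\eqref{s:strong}.

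\section*{SELF-SIMILAR PROFILE AND AGING EXPONENTS}

We study $T_z$ in polynomially weighted spaces, as in Ref.~\cite{GW}, and use three known results. In the first two, $T_z$ is a strongly continuous semigroup in the time $\ln z$ on an $L^2$ space. Its spectral radius is $z^{\omega}$ and its essential spectral radius is $z^{\omega_{\rm ess}}$.

(a) For any $a>\omega_{\rm ess}$, $T_z$ is a finite sum of finite-rank operators multiplied by factors $z^{b}(\ln z)^k$, up to $O(z^a)$ in norm~\cite{EN}.

(b) If $T_z$ is positive and irreducible and $\omega_{\rm ess}<\omega$, then $z^{-\omega}T_z=\Pi+O(z^{-\delta})$ for some $\delta>0$. Here $\Pi$ is a rank-one projection with strictly positive left and right eigenvectors~\cite{EN,Webb}.

(c) A compact, positive, irreducible operator on an $L^2$ space has a nonzero spectral radius~\cite{dP}.

{\it Essential spectrum.} Let $g(\tau)=e^{\tau L}g$. Testing the equation with $K_0^{2q}g$ and using $\partial_eK_0=s_e$ gives
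\begin{equation}
\frac d{d\tau}\|g\|_q^2+\sum_ew_e\|\partial_eg/s_e\|_q^2\le C\|g\|_{q-1}^2.\label{s:clas}
\end{equation}
This is justified by first truncating $K_0$ at a large value. So $T_z$ is locally bounded on $L^2_q$. It is weakly continuous there, and hence strongly continuous.

For $\tau>0$, $e^{\tau L}$ maps $L^2$ boundedly into $\dom\subset H^1_{\rm loc}$. It is therefore compact from $L_q^2$ to $L^2_{q-1}$. Doubling the unit of $y$ replaces the weight $K_0^{2q}$ by
\begin{equation}
2^d(1+|y|^2/8)^{2q}\le\tfrac12\nu^2K_0^{2q}+CK_0^{2q-2},\qquad \nu=2^{d/2+1-2q}.\label{s:scale}
\end{equation}
If $\|g_n\|_q=1$ and $g_n\to0$ weakly, Eqs.~\eqref{s:clas} and \eqref{s:scale} give $\limsup\|T_{16}g_n\|_q\le\nu$. Thus $16^{\omega_{\rm ess}}\le\nu$, which is arbitrarily small for large $q$.

{\it Positivity.} The map $g\mapsto|g|$ does not increase $\form$, so $e^{\tau L}$ preserves positivity. The indicator of an invariant set multiplies $\dom$ into itself. It thus belongs to $H^1_{\rm loc}$ and is constant. Hence $e^{\tau L}$ is positivity improving~\cite{RS}, and so is $T_z$ for $z>1$.

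The same argument applies to functions that are odd under a mirror, viewed on the connected half-space $\varphi>0$. There one uses the map $g\mapsto\mathrm{sgn}(\varphi)|g|$.

{\it Conserved quantities.} Let $h$ be as in (B), or let $h=1$ and $\kappa=0$. Since $\form(h,\chi_Rg)=0$,
\[
\frac d{d\tau}\int\chi_Rhg\,dy=\sum_ew_e\int\frac{\partial_e\chi_R}{s_e}\,\frac{g\,\partial_eh-h\,\partial_eg}{s_e}\,dy.
\]
For large $q$, Eq.~\eqref{s:clas} shows that the time integral of the right side vanishes as $R\to\infty$. Therefore
\begin{equation}
\int h\,T_zg\,dy=z^{-\kappa/4}\int hg\,dy.\label{s:cons}
\end{equation}

{\it The profile.} With $h=1$ we get $\omega\ge0>\omega_{\rm ess}$ for large $q$, so (b) applies. Inserting its positive eigenvector in Eq.~\eqref{s:cons} shows that $\omega=0$. Hence
\begin{equation}
\Big\|T_zg-P\int g\,dy\Big\|_q\le Cz^{-\delta}\|g\|_q\label{s:mix}
\end{equation}
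for a unique probability density $P>0$. By uniqueness, $P$ does not depend on $q$ and is invariant under all mirrors and under $y\mapsto-y$. In particular, $\int y_jP\,dy=0$. Result (a) and Eq.~\eqref{s:mix} give the first part of (B).

{\it Mirror modes.} Compress $T_{16}$, acting on odd functions, to a ball in the half-space. The compression is compact and positivity improving. By (c) it has a nonzero spectral radius, which does not depend on $q$. By positivity, this is a lower bound on $16^\omega$ in the odd sector.

So (b) applies in this sector for large $q$. Both $\varphi$ and $\varphi P$ are positive in the half-space, which gives Eq.~\eqref{eq:mirror} with $A>0$ and $\lambda=-\omega-1/4$. Inserting the positive eigenvector in Eq.~\eqref{s:cons} gives $\omega=-\kappa/4$. This proves Eq.~\eqref{eq:kappa}.

\section*{ENTRANCE INTO THE AGING REGIME}

A pure state has $\|\rho\|_0=\ell^{d/2}$, so Eq.~\eqref{s:weak} cannot be applied at $t=0$. We remove this large factor by iterating over time scales, as in renormalization methods for diffusion equations~\cite{BKL}.

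Let $t_1$ be admissible with exponent $\eta$, and let $Y(t)=\|\rho(t)\|_q$ be computed with $\ell=\ell(t)$. We claim that, for large $\nb$,
\begin{equation}
Y(16t)\le\nu Y(t)+C\qquad\text{for }\nb^{\eta/2}\le\gamma t\le\gamma t_1.\label{s:step}
\end{equation}
Otherwise $Y(16t)-\nu Y(t)\to\infty$ along a sequence of admissible times. Equation~\eqref{s:energy} gives $Y(16t)\le CY(t)$, so $Y(t)\to\infty$.

Take $t_*=t$ and $X(0)=\rho(t)/Y(t)$. Then $\|X(0)\|_q=1$. The diagonal tends to zero in $L^1$, hence weakly in $L^2$. Equations~\eqref{s:strong} and \eqref{s:energy} give $\|X(15)\|_{q-1}\to0$ and $\limsup\|X(15)\|_q\le1$. By Eq.~\eqref{s:scale}, $\limsup Y(16t)/Y(t)\le\nu/\sqrt2$. This contradiction proves Eq.~\eqref{s:step}.

For $\nb^{3\eta/4}\le\gamma t\le\gamma t_1$, write $t=16^kt_0$ with $\nb^{\eta/2}\le\gamma t_0<16\nb^{\eta/2}$. Equations~\eqref{eq:init} and \eqref{s:energy}, together with $\rho(0)^2\le\rho(0)$, give $Y(t_0)\le C\nb^{d/2}$. Since $k\ge(\eta/4)\log_{16}\nb-1$, iteration yields, for all sufficiently large $q$,
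\begin{equation}
Y(t)\le C\nu^k\nb^{d/2}+C/(1-\nu)\le C'.\label{s:bounded}
\end{equation}

Now consider the diagonals of $\rho(16^{-j}t_1)$ for $j=0,1,\dots$, each on its own scale $\ell$. Along a subsequence they converge weakly to functions $p_j$ with $\|p_j\|_q\le C'$. The weight prevents loss of mass, so $\int p_j\,dy=1$. Equation~\eqref{s:weak} gives $p_0=T_{16^j}p_j$. Letting $j\to\infty$ in Eq.~\eqref{s:mix}, we find $p_0=P$. Thus the diagonal of $\rho(t_1)$ converges weakly to $P$ along the full sequence.

Finally, take $t_*=t_1$ and $X(0)=y_j\rho(t_1)$. This operator is bounded in $\|\cdot\|_{q-1}$, and its diagonal converges weakly to $y_jP$. We apply Eq.~\eqref{s:weak}, using Eq.~\eqref{s:energy} to control large $|y|$, and obtain
\[
\tr[y_iX(z-1)]\to\int y_i\,e^{(z-1)L}(y_jP)\,dy=F_{ij}(z).
\]
The same argument with $X(0)=\rho(t_1)$ shows that the one-point functions of $y_i$ vanish in the limit, because $P$ is even. This proves (A).

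\section*{DECAY OF THE SINGLE-PARTICLE CORRELATIONS}

Take $t_*=t_1$ and $X(0)=b_j\rho(t_1)$. By Eq.~\eqref{s:bounded}, $\|X(0)\|_q\le C\sqrt{\nb}$. The derivation of Eq.~\eqref{s:diff} is unchanged, with $K$ acting in the sector with one particle less.

Every matrix element of $X$ now connects two different configurations. Hence $\sum_i\|[n_i,X]\|_q^2\ge\|X\|_q^2$, and $\mathcal A^2\ge(1-C\epsilon)\mathcal N$. Equation~\eqref{s:diff} then gives $d\mathcal N/dt\le-\gamma(1-C\epsilon)\mathcal N$ at all times.

For $4q>d$, the Cauchy-Schwarz inequality gives $|\tr\,b_i^\dagger X|\le C\sqrt{\nb}\,\|X\|_q$. This proves Eq.~\eqref{eq:fast}.

\section*{BOUNDS ON THE THREE-SITE EXPONENTS}

{\it Ring.} Here $\Sigma_1=3\tan3\theta$ and $\Sigma_2=9\tan^23\theta+6$. With $D=2+\sin^23\theta$,
\[
e^{2\psi}=D^{1/3},\qquad 1/\sigma=\tfrac13D^{-4/3}\cos^23\theta,\qquad m=6D^{-2/3}.
\]
Let a bar denote the angular average, and put $Q=\overline{\sigma^{-1}}\,\overline m$.

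The trial functions of both modes extend to functions with $g(\theta+\pi)=-g(\theta)$. Split $g$ into components on which a shift by $\pi/3$ acts as $e^{\pm\ii\pi/3}$ or $-1$. These components are orthogonal for both quadratic forms. Each obeys
\[
|g(\theta)|^2\le|g(\theta+\pi/3)-g(\theta)|^2\le\frac\pi3\,\overline{\sigma^{-1}}\int_0^{\pi/3}\sigma|g'|^2\,d\theta'.
\]
Integrating against $m$ gives $\Lambda\ge9/(\pi^2Q)$.

For the upper bound, take $g=\sin\Theta$ or $g=\cos\Theta$, where $\Theta(\theta)=\int_0^\theta\sigma^{-1}d\theta'/\overline{\sigma^{-1}}$. Since $\Theta(\theta+\pi/3)=\Theta(\theta)+\pi/3$, both $\sin^2\Theta$ and $\cos^2\Theta$ average to $1/2$ against any weight of period $\pi/3$. This gives $\Lambda\le1/Q$.

With $x=\cos6\theta$,
\[
Q=\tfrac4{25}\;\overline{(1+x)(1-x/5)^{-4/3}}\;\;\overline{(1-x/5)^{-2/3}}.
\]
The binomial series through $x^4$ give $1+0.16444+0.00631$ and $1+0.01111+0.00027$ for the two averages. Both remainders are below $3\times10^{-4}$. Hence $0.189<Q<0.190$ and $4.79<\Lambda<5.30$, which proves Eq.~\eqref{eq:ring}.

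{\it Open chain.} Split $[0,\pi/2]$ into an interval $I_1$ that ends at the prescribed zero of $g$, and its complement $I_2$. Take $g=1$ on $I_2$ and $g'\propto1/\sigma$ on $I_1$. Then, for any $w$,
\begin{equation}
\frac1\Lambda\ge\int_{I_1}\frac{d\theta}\sigma\int_{I_2}m\,d\theta.\label{s:trial}
\end{equation}
For $w=0$ and $x=\cos2\theta$,
\[
e^{2\psi}=\sqrt{7-4x^2}\,\Big(\frac{\sqrt7+2x}{\sqrt7-2x}\Big)^{1/(2\sqrt7)},\qquad
\frac1\sigma=\frac{(1-2x)^2e^{-2\psi}}{2(7-4x^2)},\qquad m=\frac{6\,e^{2\psi}}{7-4x^2}.
\]
The function $e^{2\psi}$ increases with $x$ up to $x=1/2$ and then decreases.

On $I_1=[\pi/3,\pi/2]$, the function $1/\sigma$ increases with $\theta$. At $\theta=\pi/3+j\pi/24$, for $j=0,1,2,3$, it exceeds $0.158$, $0.326$, $0.627$ and $1.033$. Hence $\int_{I_1}d\theta/\sigma>0.28$.

Next, $e^{2\psi}>2.5$ on $[0,\pi/4]$ and $e^{2\psi}>2.1$ on $[\pi/4,\pi/3]$. Therefore
\[
\int_{I_2}m\,d\theta>15\,\frac{\pi}{4\sqrt{21}}+\frac{12.6}{7}\,\frac\pi{12}>3.
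\]
Thus $0<\Lambda<5/4$, which is Eq.~\eqref{eq:chain}.

{\it Dependence on $w$.} For the mode $y_2$, $1/\Lambda$ is the norm of the integral operator on $L^2(0,\pi/2)$ with kernel
\[
\sqrt{m(\theta)m(\theta')}\int_0^{\min(\theta,\theta')}\frac{d\theta''}{\sigma(\theta'')}.
\]
This kernel is jointly continuous in $(w,\theta,\theta')$ for $w>0$, so $\Lambda$ is continuous in $w$.

Now let $w\to\infty$. Put $x=\tan\theta$ and normalize $\psi(\pi/12)=0$. On $[0,\pi/8]$ we have $\Sigma_1=wx+8x/(1-3x^2)\ge wx$ and $\Sigma_2\le wx^2+C$, with $C$ independent of $w$. Since $1+x^2\le4/3$ there,
\[
2\psi'\ge\frac34\,\frac d{d\theta}\ln(wx^2+C)\ge0.
\]
It follows that $\sigma\le C'w^{-3/4}$ for $\theta\le w^{-1/2}$, and hence $\int_0^{\pi/12}d\theta/\sigma\ge c\,w^{1/4}$.

On $[\pi/12,\pi/8]$ we have $\psi\ge0$ and $\Sigma_2\le Cw$, while
\[
\Sigma_0\Sigma_2-\Sigma_1^2=\sum_{e<e'}w_ew_{e'}\big[\tan(\theta-\theta_e)-\tan(\theta-\theta_{e'})\big]^2\ge c\,w.
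\]
So $m\ge c$ on this interval. Equation~\eqref{s:trial} with $I_1=[0,\pi/12]$ gives $\Lambda\to0$, that is, $\lambda\to1/4$.

\end{document}
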